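# Sample autocovariances of linear processes with finite variance

Claude

*Autonomous unpublished manuscript*

We determine the rate of convergence and the asymptotic distribution of the sample autocovariances of a linear process, assuming only square summable coefficients and i.i.d. innovations with finite variance. For the sample variance, we give necessary and sufficient conditions for convergence in distribution under any normalization. Every limit is the sum of three independent terms: a stable variable, a normal variable and a series of centered chi-squares. The results rest on an invariance principle which is uniform in the coefficients, the sample size and the number of lags.

## 1. Introduction

The error of a sample autocovariance is affected both by the tails of the innovations and by the memory of the process.

Consider the sample variance $\hat\gamma_0$ of a linear process with coefficients $\psi(j)$ and innovations of unit variance and tail index $2<\alpha<4$. Davis and Resnick (1986) showed that if $\sum|\psi(j)|<\infty$, then

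$$Na_N^{-2}(\hat\gamma_0-\gamma_0)\overset{d}{\to}\gamma_0\,\Xi_\alpha, \tag{1.1}$$

where $a_N$ is regularly varying with index $1/\alpha$ and $\Xi_\alpha$ is $(\alpha/2)$-stable. Horváth and Kokoszka (2008) asked what happens if only $\sum\psi^2(j)<\infty$. They answered the question for $\psi(j)\sim Cj^{d-1}$, $0<d<1/2$, obtaining (1.1) for $d<1/\alpha$ and a Rosenblatt limit for $d>1/\alpha$. They also treated finite fourth moments with $d\ne1/4$, extending Hosking (1996).

For such coefficients and lag zero, Vaičiulis (2003) had found that independent stable and Rosenblatt terms both appear at $d=1/\alpha$. Sly and Heyde (2008) proved an analogous result for functions of Gaussian sequences. Later work deals with growing lags (Wu, Huang and Zheng (2010)), subsampling (McElroy and Jach (2012)), GARCH noise (Zhang, Sin and Ling (2015)), continuous time (Spangenberg (2015)) and almost sure rates (Kouritzin and Sadeghi (2015)). These papers impose power-type conditions on the coefficients, and moment or tail conditions on the innovations. For general coefficients, Hannan (1976) proved the central limit theorem when the fourth moment is finite and $\sum\gamma_k^2<\infty$.

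We impose no condition beyond those needed to define the autocovariances. We show that $N(\hat\gamma_h-\gamma_h)$ behaves like a sum of i.i.d. variables plus an independent Gaussian quadratic form. This gives the exact rate, and a criterion for convergence in distribution of the sample variance. In particular, (1.1) holds *if and only if* the tail of the innovations is regularly varying with norming constants $a_N$ and

$$N\sum_{k=1}^N\gamma_k^2=o(a_N^4). \tag{1.2}$$

Thus regular variation of the tail follows from the limit theorem, and the coefficients matter only through the autocovariances. Table 1 shows what the results give in the power law case, including all boundaries.

| Tail | $d<d_0$ | $d=d_0$ | $d>d_0$ |
|---|---|---|---|
| $2<\alpha<4$, $d_0=1/\alpha$ | $N^{2/\alpha}$, stable | $N^{2/\alpha}$, stable + Rosenblatt | $N^{2d}$, Rosenblatt |
| $\alpha=4$, $d_0=1/4$ | $(N\ln N)^{1/2}$, normal | $(N\ln N)^{1/2}$, normal | $N^{2d}$, Rosenblatt |
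| $\mathbf EZ^4<\infty$, $d_0=1/4$ | $N^{1/2}$, normal | $(N\ln N)^{1/2}$, normal | $N^{2d}$, Rosenblatt |

**Table 1.** Order and limit of $N(\hat\gamma_h-\gamma_h)$ for $\psi(j)\sim Cj^{d-1}$ and, in the first two rows, $P[|Z|>x]\sim C'x^{-\alpha}$.

We use Lindeberg's replacement method, developed for multilinear forms by Rotar' (1979), Mossel, O'Donnell and Oleszkiewicz (2010) and Nourdin, Peccati and Reinert (2010). Bai and Taqqu (2016) applied it to long memory. Limits of certain quadratic forms with zero diagonal are classified by Bhattacharya et al. (2022), and those of Gaussian forms by Nourdin and Poly (2012). In our problem the diagonal does not vanish, and it may have infinite variance and lie in no domain of attraction.

Notation is set out in Section 2 and the results in Section 3. Section 4 collects four lemmas on quadratic forms, and Section 5 contains the proofs.

## 2. Assumptions and notation

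Let

$$X_t=\sum_{j=-\infty}^{\infty}\psi(j)Z_{t-j},$$

where the $Z_t$ are independent copies of $Z$. We assume throughout that

$$\mathbf EZ=0,\qquad \mathbf EZ^2=1,\qquad 0<\sum_j\psi^2(j)<\infty. \tag{2.1}$$

Set $\gamma_h=\mathbf E[X_0X_h]$, $\hat\gamma_h=N^{-1}\sum_{t=1}^NX_tX_{t+h}$ and

$$Q_{N,h}=N(\hat\gamma_h-\gamma_h),\qquad Q_N=[Q_{N,h},\,h=0,\dots,H],\qquad \boldsymbol\gamma=[\gamma_h,\,h=0,\dots,H].$$

All matrices $A=(A_{kl})_{k,l\in\mathbb Z}$ below are real and symmetric, with $\sum|A_{kk}|<\infty$ and $\|A\|^2=\sum A_{kl}^2<\infty$. Define

$$Q(A)=\sum_kA_{kk}(Z_k^2-1)+\sum_{k\ne l}A_{kl}Z_kZ_l,$$

the first series converging in $L^1$ and the second in $L^2$. Then $Q_{N,h}=Q(A^{N,h})$, where $A^{N,h}$ is the symmetric part of the matrix

$$\sum_{t=1}^N\psi(t-k)\psi(t+h-l). \tag{2.2}$$

Indeed, this holds for finitely supported $\psi$, and both sides are $L^1$-continuous in the square summable sequence $\psi$.

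Let the $G_k$ be i.i.d. standard normal and independent of the $Z_k$. Put $\kappa=\mathbf EZ^3$ if $\mathbf EZ^4<\infty$, and $\kappa=0$ otherwise. Let $Y_k=Z_k^2-1-\kappa Z_k$ and

$$R(A)=\sum_{k\ne l}A_{kl}G_kG_l,\qquad Q^*(A)=\sum_kA_{kk}(Y_k+\kappa G_k)+R(A).$$

The vectors $R_N$ and $Q_N^*$ have coordinates $R(A^{N,h})$ and $Q^*(A^{N,h})$. We write $Q_N^G$ for $Q_N$ computed from the innovations $G_k$.

The effect of the tails is described by

$$U=Z^2-1,\qquad S_N=\sum_{t=1}^N(Z_t^2-1),\qquad \ell(x)=\mathbf E\min\{U^2/x^2,\,|U|/x\}.$$

Define $m_N$ by $N\ell(m_N)=1$, with $m_N=0$ if $U=0$ a.s. This is the $K$-function of Klass (1980). Since $x\ell(x)$ is nonincreasing and $x^2\ell(x)$ is nondecreasing, $m_N=O(b_N)$ is equivalent to $N\ell(b_N)=O(1)$.

The effect of the memory is described by the eigenvalues $\lambda_{N,1}\ge\lambda_{N,2}\ge\cdots$ of $[\gamma_{s-t}]_{s,t=1}^N$, with $\lambda_{N,j}=0$ for $j>N$, and by

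$$v_N^2=4\sum_{k=1}^{N-1}(N-k)\gamma_k^2 .$$

Our rate is

$$r_N=m_N+v_N.$$

The sequence $r_N/N^{1/2}$ is nondecreasing. It vanishes identically only if $Z=\pm1$ and the $X_t$ are uncorrelated, in which case $\hat\gamma_0$ can equal $\gamma_0$ exactly. We exclude this degenerate case in all statements except Theorem 3.1. Thus $N^{1/2}=O(r_N)$.

Finally, for $2<\alpha<4$, let $\Xi_\alpha$ be the mean zero stable variable with

$$\ln\mathbf Ee^{-s\Xi_\alpha}=\frac{\Gamma(2-\alpha/2)}{\alpha/2-1}\,s^{\alpha/2},\qquad s>0.$$

By the classical theory (Feller (1971), Chapter XVII), $S_N/a_N^2\overset{d}{\to}\Xi_\alpha$ if and only if

$$NP[|Z|>a_Nx]\to x^{-\alpha},\qquad x>0, \tag{2.3}$$

and then $a_N$ is regularly varying with index $1/\alpha$.

## 3. Main results

The first theorem involves no normalization.

**Theorem 3.1.** *There is a function $\omega$, depending only on the distribution of $Z$, such that $\omega(x)\to0$ as $x\to0$ and*

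$$\big|\mathbf Ee^{i\langle u,Q_N\rangle}-\mathbf Ee^{i\langle u,Q_N^*\rangle}\big|\le\omega\Big(\gamma_0\sum_{h=0}^H|u_h|\Big)$$

*for all square summable $\psi$, all $N$ and $H$, and all $u\in\mathbb R^{H+1}$.*

**Proof.** Combine Lemma 4.3 and Proposition 5.1. □

Hence, for any matrices $M_N\to0$ of fixed size and any vectors $z_N$, the sequence $M_NQ_N-z_N$ converges in distribution if and only if $M_NQ_N^*-z_N$ does, and the limits agree. This covers arbitrary centering, and also contrasts in which the leading terms cancel, such as the numerators $Q_{N,h}-(\gamma_h/\gamma_0)Q_{N,0}$ of the errors of sample autocorrelations.

The next theorem gives the exact rate and separates the tails from the memory.

**Theorem 3.2.** *Suppose (2.1) holds and $b_N>0$.*

(a) *For every $h$, $\mathbf E|Q_{N,h}|=O(r_N)$. The sequence $Q_{N,0}/b_N$ is bounded in probability if and only if $r_N=O(b_N)$.*

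(b) *If $r_N=O(b_N)$, then, for every $u$,*

$$\mathbf Ee^{i\langle u,Q_N\rangle/b_N}=\mathbf Ee^{i\langle u,\boldsymbol\gamma\rangle S_N/b_N}\;\mathbf Ee^{i\langle u,R_N\rangle/b_N}+o(1), \tag{3.1}$$

$$\mathbf Ee^{i\langle u,R_N\rangle/b_N}=e^{N\langle u,\boldsymbol\gamma\rangle^2/b_N^2}\;\mathbf Ee^{i\langle u,Q_N^G\rangle/b_N}+o(1). \tag{3.2}$$

**Proof.** See Lemmas 5.1 and 5.2. □

We now characterize convergence in distribution. Below, $\xi_0,\xi_1,\dots$ are i.i.d. standard normal.

**Theorem 3.3.** *Suppose (2.1) holds and $b_N\to\infty$. Then $Q_{N,0}/b_N$ converges in distribution if and only if the finite limits $\lambda_j=\lim_N\lambda_{N,j}/b_N$ exist for all $j$ and one of the following holds for some $0\le\tau<\infty$.*

(S) *We have $v_N/b_N\to\tau$ and $S_N/b_N\overset{d}{\to}\Xi$, where $\mathbf Ee^{-s\Xi}=\exp(cs^\beta)$, $s>0$, for some $c>0$ and $1\le\beta<2$.*

(L) *We have*

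$$Nb_N^{-1}\mathbf E[Z^2\mathbf I\{Z^2>\epsilon b_N\}]\to0\quad\text{for every }\epsilon>0, \tag{3.3}$$

*and $\gamma_0^2\theta_N+v_N^2/b_N^2\to\tau^2$, where $\theta_N=Nb_N^{-2}\mathbf E[U^2\mathbf I\{Z^2\le b_N\}]$.*

*The limit is*

$$W=\gamma_0\Xi+\Big(\tau^2-2\sum_{j\ge1}\lambda_j^2\Big)^{1/2}\xi_0+\sum_{j\ge1}\lambda_j(\xi_j^2-1), \tag{3.4}$$

*where $\Xi$ is independent of the $\xi_j$, and $\Xi=0$ in case* (L).

**Proof.** The theorem is deduced from Lemmas 5.3 and 5.4 in Section 5. □

In (S), $\Xi$ is $\beta$-stable if $\beta>1$, and $\Xi=-c$ if $\beta=1$. For the whole vector $Q_N/b_N$, convergence forces (S) or (L), and (3.1) then leaves only a question about Gaussian quadratic forms. We do not determine which sequences $(\lambda_j)$ can arise from Toeplitz matrices.

The first corollary answers the question about (1.1).

**Corollary 3.1.** *Let $2<\alpha<4$ and $a_N\to\infty$. Then (1.1) holds if and only if (1.2) and (2.3) hold. In that case, $Q_N/a_N^2\overset{d}{\to}\boldsymbol\gamma\,\Xi_\alpha$ for every $H$.*

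No condition on the size of the coefficients can replace (1.2). Give any square summable $|\psi(j)|$ independent symmetric random signs. Then $\sum_{k\ge1}\mathbf E\gamma_k^2=\sum_{k\ge1}\sum_j\psi^2(j)\psi^2(j+k)<\infty$, so under (2.3), relation (1.1) holds for almost every choice of signs. This includes $|\psi(j)|=j^{d-1}$ with $d>1/\alpha$, where positive signs give a Rosenblatt limit.

The second corollary shows, in particular, that Hannan's conditions are necessary.

**Corollary 3.2.** *For $b_N\to\infty$, $Q_{N,0}/b_N\overset{d}{\to}\xi_0$ if and only if $\lambda_{N,1}=o(b_N)$ and* (L) *holds with $\tau=1$. Moreover, $N^{1/2}(\hat\gamma_0-\gamma_0)$ is bounded in probability if and only if $\mathbf EZ^4<\infty$ and $\sum\gamma_k^2<\infty$.*

The last corollary contains Table 1 and Theorems 3.1 and 3.3 of Horváth and Kokoszka (2008). Its assumption on $\gamma_k$ holds for causal $\psi$ regularly varying with index $d-1$.

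**Corollary 3.3.** *Suppose $\gamma_k$ is regularly varying with index $2d-1$, $0<d<1/2$. If $S_N/a_N^2\overset{d}{\to}\Xi$ and $v_N/(a_N^2+v_N)\to\theta$, then*

$$Q_N/(a_N^2+v_N)\overset{d}{\to}[(1-\theta)\gamma_h\Xi+\theta V_h,\ h=0,\dots,H],$$

*where the $V_h$ are independent of $\Xi$ and are as follows.*

(a) *If $\sum\gamma_k^2<\infty$, they are centered and jointly normal, with*

$$\mathbf E[V_hV_{h'}]=\frac{\sum_{k\in\mathbb Z}(\gamma_k\gamma_{k+h'-h}+\gamma_{k+h'}\gamma_{k-h})-2\gamma_h\gamma_{h'}}{4\sum_{k\ge1}\gamma_k^2}.$$

(b) *If $d=1/4$ and $\sum\gamma_k^2=\infty$, then $V_0=\dots=V_H$ is standard normal.*

(c) *If $d>1/4$, then $V_0=\dots=V_H$ has the Rosenblatt distribution with parameter $d$ and unit variance.*

## 4. Auxiliary lemmas

The first lemma says that $Z$ and $Y=Z^2-1-\kappa Z$ act as independent variables at small frequencies. It replaces the moment matching of the usual Lindeberg argument. Set

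$$\varphi(w)=\mathbf Ee^{iwY},\qquad q(w)=1-|\varphi(w)|^2.$$

**Lemma 4.1.** *There is a bounded nondecreasing function $\eta$, with $\eta(0+)=0$, such that for all real $s$ and $w$,*

$$\big|\mathbf Ee^{isZ+iwY}-e^{-s^2/2}\varphi(w)\big|\le\{\eta(|s|)+\eta(|w|)\}\{s^2+q(w)\}.$$

**Proof.** Let $\chi_w=e^{iwY}-\varphi(w)$, so that $\mathbf E\chi_w=0$ and $\mathbf E|\chi_w|^2=q(w)$. The difference to be bounded equals

$$\varphi(w)(\mathbf Ee^{isZ}-e^{-s^2/2})+\mathbf E[(e^{isZ}-1-isZ)\chi_w]+is\,\mathbf E[Z\chi_w].$$

The first term is bounded by $s^2$, and it is $o(s^2)$ as $s\to0$, uniformly in $w$. The second is bounded by $|s|q^{1/2}(w)\|\min\{2|Z|,|s|Z^2\}\|_2$, and this norm is bounded and tends to zero with $s$. Since $|\mathbf E[Z\chi_w]|\le q^{1/2}(w)$ and $|s|q^{1/2}\le s^2+q$, it remains to show that

$$\mathbf E[Z\chi_w]=o(q^{1/2}(w)),\qquad w\to0. \tag{4.1}$$

If $Y=0$ a.s., both sides vanish. If $0<\mathbf EY^2<\infty$, then $\chi_w/w\to iY$ in $L^2$, and (4.1) follows from $\mathbf E[ZY]=0$.

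Suppose $\mathbf EY^2=\infty$. With $Y'$ an independent copy of $Y$, Fatou's lemma gives $q(w)/w^2=\mathbf E[1-\cos w(Y-Y')]/w^2\to\infty$. For every $T$,

$$|\mathbf E[Z\chi_w]|\le2T|w|\,\mathbf E|Y|+\|Z\mathbf I\{|Z|>T\}\|_2\,q^{1/2}(w).$$

Divide by $q^{1/2}(w)$, and let $w\to0$ and then $T\to\infty$. □

For a matrix $A$, define

$$I_k=\sum_{l\ne k}A_{kl}^2,\qquad \nu^2(A)=\sum_kI_k,\qquad \Pi(A)=\sum_kp(A_{kk}),$$

where $p(w)=q(w)+\kappa^2w^2$.

**Lemma 4.2.** *Consider a sequence of finitely supported matrices along which $\nu(A)$ and $\Pi(A)$ are bounded, $\max_k|A_{kk}|\to0$ and $\max_kI_k\to0$. Then $\mathbf Ee^{iQ(A)}-\mathbf Ee^{iQ^*(A)}\to0$.*

**Proof.** Write

$$Q(A)=\sum_kA_{kk}Y_k+\kappa\sum_kA_{kk}Z_k+\sum_{k\ne l}A_{kl}Z_kZ_l.$$

In the last two sums, replace the $Z_k$ by the $G_k$ one at a time, leaving the $Y_k$ unchanged. At step $k$, the variable being replaced has the coefficient

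$$L_k=\kappa A_{kk}+2\sum_{l\ne k}A_{kl}\zeta_l,$$

where $\zeta_l=G_l$ for $l<k$ and $\zeta_l=Z_l$ for $l>k$. Conditioning on the variables with indices other than $k$ and using Lemma 4.1, we get

$$\big|\mathbf Ee^{iQ(A)}-\mathbf Ee^{iQ^*(A)}\big|\le\sum_k\mathbf E\big[\{\eta(|L_k|)+\eta(|A_{kk}|)\}\{L_k^2+q(A_{kk})\}\big]. \tag{4.2}$$

Here $\mathbf EL_k^2=\kappa^2A_{kk}^2+4I_k\to0$ uniformly in $k$.

Each $\zeta_l$ is the sum of a bounded centered variable and a centered variable of $L^2$ norm at most $\epsilon$. Thus $L_k/\|L_k\|_2$ is the sum of a variable of $L^4$ norm at most $C_\epsilon$ and one of $L^2$ norm at most $\epsilon$. The variables $L_k^2/\mathbf EL_k^2$ are therefore uniformly integrable. It follows that, uniformly in $k$, $\mathbf E[\eta(|L_k|)L_k^2]=o(\mathbf EL_k^2)$ and $\mathbf E\eta(|L_k|)\to0$. The right-hand side of (4.2) is thus $o(1)\{4\nu^2(A)+\Pi(A)\}$. □

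Next, we show that stationarity alone prevents any single innovation from dominating. The argument is a quadratic version of the one used for linear statistics by Ibragimov and Linnik (1971), Chapter 18. With $0/0=0$, set

$$\delta(A)=\max\Big\{\sup_{k,l}|A_{kl}|,\ \sup_kI_k/\nu(A)\Big\}.$$

**Lemma 4.3.** *If $A=\sum_hu_hA^{N,h}$, then $\delta(A)\le2\gamma_0\sum_h|u_h|$.*

**Proof.** By Schwarz's inequality, $|A^{N,h}_{kl}|\le\gamma_0$. Let $(\nabla A)_{kl}=A_{k+1,l+1}-A_{kl}$. The sum (2.2) telescopes, so $\nabla A^{N,h}$ is the symmetric part of

$$\psi(-k)\psi(h-l)-\psi(N-k)\psi(N+h-l).$$

Hence $\|\nabla A\|\le2\gamma_0\sum|u_h|$.

Put $n_k=I_k^{1/2}$. By the triangle inequality, $\sum_k(n_{k+1}-n_k)^2\le\|\nabla A\|^2$. Since $n_k\to0$ as $|k|\to\infty$,

$$2\sup_kn_k^2\le\sum_k|n_{k+1}-n_k|(n_{k+1}+n_k)\le2\|\nabla A\|\,\nu(A).\qquad\square$$

The last lemma bounds $A^{N,h}$ and identifies the diagonal part $D_{N,h}=\sum_kA^{N,h}_{kk}(Z_k^2-1)$.

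**Lemma 4.4.** *For $0\le h\le H$, the following hold.*

(a) *$\|A^{N,h}\|^2\le N\gamma_0^2+v_N^2/2=\sum_j\lambda_{N,j}^2$, with equality if $h=0$. The operator norm of $A^{N,h}$ is at most $\sum_{|k|<N+H}|\gamma_k|$.*

(b) $\sum_k(A^{N,h}_{kk}-\gamma_h\mathbf I\{1\le k\le N\})^2=o(N)$.

(c) *$\mathbf E|S_N|\le3m_N$ and $\mathbf E|D_{N,h}-\gamma_hS_N|=o(r_N)$.*

**Proof.** (a) The squared entries of (2.2) sum to $\sum_{s,t=1}^N\gamma_{s-t}^2$, and (2.2) is symmetric if $h=0$. Let $\Psi=[\psi(t-k)]$, with rows $t=1,\dots,N+H$. Then $A^{N,h}=\Psi^\top B\Psi$, where $B$ has operator norm at most 1. The matrix $\Psi\Psi^\top=[\gamma_{s-t}]$ has operator norm at most its largest absolute row sum.

(b) With $c_j=\psi(j)\psi(j+h)$, we have $\sum|c_j|\le\gamma_0$, $\sum c_j=\gamma_h$ and

$$A^{N,h}_{kk}=\sum_jc_j\mathbf I\{1\le k+j\le N\}. \tag{4.3}$$

The square root of the sum in (b) is at most $\sum_j|c_j|(2\min\{|j|,N\})^{1/2}$, which is $o(N^{1/2})$ by dominated convergence.

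(c) Truncation at $m_N$ gives

$$\mathbf E|S_N|\le(N\mathbf E[U^2\mathbf I\{|U|\le m_N\}])^{1/2}+2N\mathbf E[|U|\mathbf I\{|U|>m_N\}]\le3m_N.$$

By (4.3) and $\mathbf E|U|\le2$, we have $\mathbf E|D_{N,h}-\gamma_hS_N|\le\sum_j|c_j|\min\{6m_N,4|j|\}$. Since $r_N\to\infty$, this is $o(r_N)$ by dominated convergence. □

## 5. Proofs

We first prove the invariance principle. Lemma 4.2 applies when the form is of bounded size. When it is not, we show that both characteristic functions are small.

**Proposition 5.1.** *As $x\to0$, $\sup\{|\mathbf Ee^{iQ(A)}-\mathbf Ee^{iQ^*(A)}|:\delta(A)\le x\}\to0$.*

**Proof.** The restrictions $A'$ of $A$ to large finite boxes satisfy $\delta(A')\le2\delta(A)$, and $Q(A')$, $Q^*(A')$ approach $Q(A)$, $Q^*(A)$ in $L^1$. It is therefore enough to consider a sequence of finitely supported matrices with $\delta=\delta(A)\to0$. Passing to a subsequence, we may assume that one of three cases occurs. Write $\nu=\nu(A)$.

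*Case 1: $\nu$ and $\Pi(A)$ are bounded.* Since $I_k\le\delta\nu$, Lemma 4.2 applies.

*Case 2: $\nu$ is bounded and $\Pi(A)\to\infty$.* For all small $w$,

$$|\mathbf Ee^{iwU}|\le e^{-p(w)/4},\qquad|\mathbf Ee^{iw(Y_0+\kappa G_0)}|\le e^{-p(w)/4}. \tag{5.1}$$

The second bound follows from $|\varphi|\le e^{-q/2}$, and so does the first if $\kappa=0$. If $\kappa\ne0$, use $1-|\mathbf Ee^{iwU}|^2\sim w^2(\mathbf EY^2+\kappa^2)\sim p(w)$.

Fix $K>0$. As $\max_kp(A_{kk})\to0$, there are $M\to\infty$ disjoint index sets, on each of which the $p(A_{kk})$ sum to at least $K$. One of them, $J$, satisfies $\sum_{k\in J}I_k\le\nu^2/M\to0$. Deleting the off-diagonal entries in the rows and columns indexed by $J$ changes $Q(A)$ and $Q^*(A)$ by $o(1)$ in $L^2$. After the deletion, the diagonal terms indexed by $J$ are independent of each other and of the rest. By (5.1), both characteristic functions are at most $e^{-K/4}+o(1)$ in modulus. Since $K$ is arbitrary, both tend to zero.

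*Case 3: $\nu\to\infty$.* Fix $K>0$ and let $\rho=K/\nu$. Independently for each index, place it in $J$ with probability $\rho$, in $J'$ with probability $\rho$, and in neither set otherwise. Define

$$\Sigma=\sum_{k\in J,\,l\in J'}A_{kl}^2,\qquad \Delta=\sum_{k\in J}\Big(\sum_{l\in J'}A_{kl}^2\Big)^2+\sum_{l\in J'}\Big(\sum_{k\in J}A_{kl}^2\Big)^2.$$

Then $\mathbf E\Sigma=\rho^2\nu^2=K^2$. Using $I_k\le\delta\nu$ and $|A_{kl}|\le\delta$, we obtain

$$\mathbf E\Delta\le2\sum_k\rho(\rho^2I_k^2+\rho\delta^2I_k)\le2(\delta K^3+\delta^2K^2)\to0.$$

In $\mathbf E\Sigma^2$, the pairs of entries with a common row or column contribute at most $\mathbf E\Delta$, and the other pairs at most $K^4$. Thus $\operatorname{Var}[\Sigma]\le\mathbf E\Delta$, and we can fix disjoint sets $J,J'$ for which $\Sigma\to K^2$ and $\Delta\to0$.

We now use symmetrization, as in Götze (1979). Let $x,y$ be independent random vectors with independent copies $x',y'$. If $B$ is bilinear and $|F_1|=|F_2|=1$, two applications of Schwarz's inequality give

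$$|\mathbf E[F_1(x)F_2(y)e^{iB(x,y)}]|^4\le\mathbf Ee^{iB(x-x',y-y')}.$$

Apply this with $x=(Z_k)_{k\in J}$ and $y=(Z_l)_{l\in J'}$, conditionally on the other innovations. With $\tilde Z_k=(Z_k-Z_k')/\sqrt2$, we get

$$|\mathbf Ee^{iQ(A)}|^4\le\mathbf E\exp\Big\{4i\sum_{k\in J,\,l\in J'}A_{kl}\tilde Z_k\tilde Z_l\Big\}.$$

The form on the right has zero diagonal and bounded variance, and its values of $I_k$ are at most $4\Delta^{1/2}$. By Lemma 4.2 for the innovations $\tilde Z_k$, we may replace them by the $G_k$ with error $o(1)$. If $s_j$ are the singular values of $[A_{kl}]_{k\in J,l\in J'}$, the resulting expectation is

$$\prod_j(1+16s_j^2)^{-1/2}\le(1+16\Sigma)^{-1/2}.$$

Hence $\limsup|\mathbf Ee^{iQ(A)}|^4\le(1+16K^2)^{-1/2}$. The same bound holds for $Q^*(A)$, by conditioning on all the $Z_k$ and symmetrizing the $G_k$. Let $K\to\infty$. □

We turn to Theorem 3.2. Recall that if $B$ has zero diagonal and eigenvalues $\mu_j$, then $R(B)\overset{d}{=}\sum\mu_j(\xi_j^2-1)$. The same diagonalization shows that, for square summable $w$,

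$$\mathbf Ee^{iR(B)+i\sum w_kG_k}=\mathbf Ee^{iR(B)}\exp\{-\tfrac12w^\top(I-2iB)^{-1}w\}. \tag{5.2}$$

**Lemma 5.1.** *If $r_N=O(b_N)$, then (3.1) and (3.2) hold.*

**Proof.** Since $b_N\to\infty$, Theorem 3.1 allows us to replace $Q_N$ by $Q_N^*$. If $\kappa=0$, then $Q^*_{N,h}=D_{N,h}+R_{N,h}$, the two vectors are independent, and (3.1) follows from Lemma 4.4(c).

If $\kappa\ne0$, then $\mathbf EZ^4<\infty$, and Lemma 4.4(b) gives

$$Q^*_{N,h}=\gamma_h\sum_{t=1}^N(Y_t+\kappa G_t)+R_{N,h}+o_P(N^{1/2}).$$

If $\sum\gamma_k^2=\infty$, then $N^{1/2}=o(b_N)$, so both the sum over $t$ and $S_N$ are $o_P(b_N)$, and (3.1) holds.

If $\sum\gamma_k^2<\infty$, then $\sum_{|k|<N+H}|\gamma_k|=o(N^{1/2})$. By Lemma 4.4(a), the off-diagonal part $B$ of $\sum u_hA^{N,h}/b_N$ tends to zero in operator norm. By (5.2), the characteristic function then factors, up to $o(1)$, into that of $\langle u,R_N\rangle/b_N$ and that of the sum over $t$. The variables $Y_t+\kappa G_t$ and $U$ have mean zero and the same finite variance. The central limit theorem allows us to replace the sum by $S_N$, which proves (3.1).

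Relation (3.2) is (3.1) for Gaussian innovations. For these, $m_N=O(N^{1/2})$ and $\mathbf Ee^{isS_N/b_N}=e^{-Ns^2/b_N^2}+o(1)$. □

Since $U\ge-1$, we can use Laplace transforms. Put $f(x)=e^{-x}-1+x$ and $\Lambda(s)=\mathbf Ef(sU)$. For $x\ge-1$, $f(x)$ lies between two positive multiples of $\min\{x^2,|x|\}$, so

$$C^{-1}\ell(1/s)\le\Lambda(s)\le C\ell(1/s),\qquad0<s\le1. \tag{5.3}$$

If $r_N=O(b_N)$, it follows that $N\Lambda(s/b_N)\le C(s+s^2)$ for large $N$, and

$$\mathbf Ee^{-sS_N/b_N}=(1+\Lambda(s/b_N))^N=\exp\{N\Lambda(s/b_N)+o(1)\}. \tag{5.4}$$

This is bounded for every $s>0$, so the variables $e^{-sS_N/b_N}$ are uniformly integrable for every $s>0$.

**Lemma 5.2.** *We have $\mathbf E|Q_{N,h}|=O(r_N)$, and no subsequence of $Q_{N,0}/r_N$ tends to zero in probability. Consequently, Theorem 3.2*(a) *holds.*

**Proof.** The off-diagonal part of $Q_{N,h}$ has variance at most $2\|A^{N,h}\|^2=O(r_N^2)$. The diagonal part is bounded by Lemma 4.4(c).

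Suppose $Q_{N,0}/r_N\overset{P}{\to}0$ along a subsequence. By Lemma 4.4(a) and (b), $R_{N,0}\overset{d}{=}\sum\mu_j(\xi_j^2-1)$ with $2\sum\mu_j^2=v_N^2+o(N)$. By (3.1),

$$1+4\sum_j\mu_j^2/r_N^2\le\prod_j(1+4\mu_j^2/r_N^2)=|\mathbf Ee^{iR_{N,0}/r_N}|^{-4}\to1.$$

Hence $R_{N,0}/r_N\to0$ in $L^2$ and $m_N/r_N\to1$. Using (3.1) again, we get $S_N/r_N\overset{P}{\to}0$. By uniform integrability and (5.4), $N\Lambda(1/r_N)\to0$. This contradicts (5.3), because $N\ell(r_N)\to1$.

Finally, if $Q_{N,0}/b_N$ were bounded in probability and $b_N/r_N\to0$ along a subsequence, then $Q_{N,0}/r_N$ would tend to zero along it. □

In the proof of Theorem 3.3, we rescale $\psi$ so that $\gamma_0=1$. Define

$$g(x)=x-\tfrac12\ln(1+2x)=x^2\int_0^1\frac{2t\,\mathrm dt}{1+2xt},$$

so that $\mathbf Ee^{-x(\xi_0^2-1)}=e^{g(x)}$ for $x\ge0$.

Suppose $r_N=O(b_N)$. Call a subsequence *good* if, along it, $Q_{N,0}/b_N$, $Q^G_{N,0}/b_N$ and $S_N/b_N$ converge in distribution, $N/b_N^2$ converges, $v_N/b_N\to v$, and $\lambda_{N,j}/b_N\to\lambda_j$ for every $j$. Every subsequence contains a good one.

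**Lemma 5.3.** *Along a good subsequence, $N\Lambda(s/b_N)$ converges locally uniformly on $(0,\infty)$ to a function $\Phi^{(1)}(s)\le C(s+s^2)$. We have $2\sum\lambda_j^2\le v^2$, and the limit $W$ of $Q_{N,0}/b_N$ satisfies*

$$\ln\mathbf Ee^{-sW}=\Phi^{(1)}(s)+\Phi^{(2)}(s),\qquad \Phi^{(2)}(s)=\frac{v^2s^2}{2}+\sum_j[g(s\lambda_j)-s^2\lambda_j^2].$$

*Both $\Phi^{(1)}(s)/s^2$ and $\Phi^{(2)}(s)/s^2$ are nonnegative and nonincreasing, and the latter is at most $v^2/2$.*

**Proof.** The convergence of $N\Lambda(s/b_N)$ follows from (5.4) and uniform integrability. It is locally uniform by convexity.

Since $Q^G_{N,0}\overset{d}{=}\sum\lambda_{N,j}(\xi_j^2-1)$, Lemma 4.4(a) gives

$$\ln\mathbf Ee^{-sQ_{N,0}^G/b_N}=\frac{Ns^2}{b_N^2}+\frac{v_N^2s^2}{2b_N^2}+\sum_j\Big[g\Big(\frac{s\lambda_{N,j}}{b_N}\Big)-\frac{s^2\lambda_{N,j}^2}{b_N^2}\Big].$$

We have $|g(x)-x^2|\le2x^3$ and $\lambda_{N,j}/b_N\le Cj^{-1/2}$. Thus the right-hand side converges to $as^2+\Phi^{(2)}(s)$, where $a=\lim N/b_N^2$. By uniform integrability, this is the log-Laplace transform of the limit $W^G$ of $Q^G_{N,0}/b_N$.

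Let $\Xi$ be the limit of $S_N/b_N$. Relations (3.1) and (3.2) say that $W+(2a)^{1/2}\xi_0\overset{d}{=}\Xi+W^G$, with independent summands on each side. Taking Laplace transforms gives the formula for $W$.

The identity $\sum_{j\le N}(\lambda_{N,j}-1)^2=v_N^2/2$ yields $2\sum\lambda_j^2\le v^2$. The claims about $\Phi^{(2)}$ then follow from the integral formula for $g$. Finally,

$$\frac{N\Lambda(s/b_N)}{s^2}=\frac N{b_N^2}\,\mathbf E\Big[U^2\int_0^1(1-t)e^{-tsU/b_N}\,\mathrm dt\Big].$$

The contribution of $\{U\ge0\}$ is nonincreasing in $s$. That of $\{-1\le U<0\}$ differs by $o(1)$ from a quantity not depending on $s$. □

The identity in Lemma 5.3 does not by itself determine its two terms, so they could conceivably vary with the subsequence. The next lemma controls this by comparing different sample sizes.

**Lemma 5.4.** *Suppose $Q_{N,0}/b_N\overset{d}{\to}W$. Then either there are $c>0$ and $1\le\beta<2$ such that $\Phi^{(1)}(s)=cs^\beta$ for every good subsequence, or (3.3) holds.*

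**Proof.** By Theorem 3.2(a), $r_N=O(b_N)$. Let $\Phi(s)=\ln\mathbf Ee^{-sW}$. Along every good subsequence, $\Phi^{(1)}+\Phi^{(2)}=\Phi$.

Assume for now that $W$ is not identically zero. Then $b_N=O(r_N)$, because $\mathbf E|Q_{N,0}|=O(r_N)$. Since $Q_{N+1,0}-Q_{N,0}=O_P(1)$, both $Q_{N+1,0}/b_N$ and $Q_{N+1,0}/b_{N+1}$ converge to $W$. Hence $b_{N+1}/b_N\to1$.

Fix a good subsequence and $0<x<1$, and let $N'=\min\{n:b_n\ge xb_N\}$. Then $N'\le N$, $N'\to\infty$ and $b_{N'}/b_N\to x$. Since $r_N/N^{1/2}$ is nondecreasing, $b_{N'}/b_N\le C(N'/N)^{1/2}$.

Pass to a further subsequence along which $N'/N\to t(x)$ and the $N'$ form a good subsequence, with limits $\Phi_x^{(1)}$ and $\Phi_x^{(2)}$. Computing $\lim N'\Lambda(s/b_N)$ in two ways, we obtain

$$t(x)\Phi^{(1)}(s)=\Phi_x^{(1)}(xs)=\Phi(xs)-\Phi_x^{(2)}(xs). \tag{5.5}$$

Here $t(x)\ge x^2/C$ and $0\le\Phi^{(2)}_x(s)\le Cs^2$, with $C$ independent of $x$. The function $\Theta(s)=\Phi(s)/s^2$ is nonincreasing, and we distinguish two cases.

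*Case 1: $\Theta(0+)=\infty$.* By (5.5), $t(x)\Phi^{(1)}(s)\sim\Phi(xs)$ as $x\to0$. Thus $\Phi^{(1)}>0$ and

$$\frac{\Phi^{(1)}(s)}{\Phi^{(1)}(1)}=\lim_{x\to0}\frac{\Phi(xs)}{\Phi(x)}.$$

This function of $s$ is multiplicative and continuous, so $\Phi^{(1)}(s)=cs^\beta$ with $c>0$. The relation $\Phi(s)=cs^\beta+O(s^2)$ shows that $\beta<2$, and that $c$ and $\beta$ do not depend on the subsequence. The bound $\Phi^{(1)}(s)\le C(s+s^2)$ gives $\beta\ge1$.

*Case 2: $\Theta(0+)<\infty$.* Let $s<s'$. By (5.5) and the monotonicity of $\Phi_x^{(2)}(s)/s^2$,

$$0\le\frac{\Phi^{(1)}(s)}{s^2}-\frac{\Phi^{(1)}(s')}{s'^2}\le\frac{x^2}{t(x)}[\Theta(xs)-\Theta(xs')].$$

The right-hand side tends to zero as $x\to0$. So, for every good subsequence, $\Phi^{(1)}$ is a multiple of $s^2$. This is also true if $W=0$, since then $\Phi^{(1)}=0$.

It follows that, along the full sequence,

$$N\Lambda(1/b_N)-\tfrac14N\Lambda(2/b_N)=N\mathbf Ef_1(U/b_N)\to0,$$

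where $f_1(y)=f(y)-f(2y)/4=\frac12\int_0^y(1-e^{-z})^2\,\mathrm dz$. The event $\{U<0\}$ contributes $O(N/b_N^3)=o(1)$. Moreover, $f_1\ge0$ on $[0,\infty)$, and $f_1(y)/y$ is bounded away from zero on $[\epsilon,\infty)$. This proves (3.3). □

**Proof of Theorem 3.3.** Convergence of $Q_{N,0}/b_N$ implies $r_N=O(b_N)$, by Theorem 3.2(a). So does (S), by the same result applied to $X_t=Z_t$. So does (L), because

$$N\ell(b_N)\le\theta_N+Nb_N^{-1}\mathbf E[Z^2\mathbf I\{Z^2>b_N\}].$$

We may thus assume $r_N=O(b_N)$, and then $\theta_N$ is bounded.

By (5.4) and uniform integrability, the first alternative of Lemma 5.4 is equivalent to $S_N/b_N\overset{d}{\to}\Xi$, with $\Xi$ as in (S). Under (3.3),

$$N\Lambda(s/b_N)=\theta_Ns^2/2+o(1).$$

Indeed, $f(y)=\frac12y^2(1+O(y))$ near zero, while for every $\epsilon$ the event $\{U>\epsilon b_N\}$ contributes $o(1)$ to both sides.

Under either alternative, Lemma 5.3 therefore shows that the limit $W$ along a good subsequence satisfies

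$$\ln\mathbf Ee^{-sW}=cs^\beta+\frac{\tau^2s^2}{2}+\sum_j[g(s\lambda_j)-s^2\lambda_j^2]. \tag{5.6}$$

Under the first alternative, $\tau=v$. Under the second, $c=0$ and $\tau^2=v^2+\lim\theta_N$. Expression (5.6) is the log-Laplace transform of (3.4).

If the conditions of the theorem hold, (5.6) is the same for all good subsequences. A Laplace transform which is finite on $(0,\infty)$ determines the distribution, so $Q_{N,0}/b_N$ converges to (3.4).

Conversely, suppose $Q_{N,0}/b_N$ converges. By Lemma 5.4, one of the alternatives holds, and $cs^\beta$ does not depend on the subsequence. Near zero, the remaining part of (5.6) is a power series. Its coefficient of $s^2$ is $\tau^2/2$, and its coefficient of $s^n$, $n\ge3$, is $(-1)^n2^{n-1}n^{-1}\sum_j\lambda_j^n$. These power sums determine the nonincreasing sequence $(\lambda_j)$. Hence $\tau$ and the $\lambda_j$ are the same for all good subsequences, and the stated limits exist. □

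It remains to derive the corollaries.

**Proof of Corollary 3.1.** Note that $v_N^2\le4N\sum_{k=1}^N\gamma_k^2\le v_{2N}^2$. Under (2.3), $a_N$ is regularly varying, so (1.2) is equivalent to $v_N=o(a_N^2)$.

If (1.2) and (2.3) hold, then $r_N=O(a_N^2)$ and $\mathbf ER_{N,h}^2\le2N\gamma_0^2+v_N^2=o(a_N^4)$. The joint convergence follows from (3.1).

If (1.1) holds, comparison with (5.6) as $s\to0$ shows that (S) holds with $b_N=a_N^2$, $\Xi\overset{d}{=}\Xi_\alpha$ and $\tau=0$. This gives (2.3) and (1.2). □

**Proof of Corollary 3.2.** Expression (5.6) equals $s^2/2$ if and only if $c=0$, $\lambda_1=0$ and $\tau=1$. For the second claim, use Theorem 3.2(a). We have $m_N=O(N^{1/2})$ if and only if $\mathbf EU^2<\infty$, and $v_N=O(N^{1/2})$ if and only if $\sum\gamma_k^2<\infty$. □

**Proof of Corollary 3.3.** By Theorem 3.2(a) for $X_t=Z_t$, $m_N=O(a_N^2)$. In view of (3.1), it suffices to show that $R_N/v_N\overset{d}{\to}[V_h]$. Since $N^{1/2}=O(v_N)$, we can use (3.2) with $b_N=v_N$ and work with $Q_N^G$, for which

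$$\operatorname{Cov}(Q^G_{N,h},Q^G_{N,h'})=\sum_{|k|<N}(N-|k|)(\gamma_k\gamma_{k+h'-h}+\gamma_{k+h'}\gamma_{k-h}).$$

In case (a), these covariances divided by $N$ converge, and $v_N^2/N\to4\sum_{k\ge1}\gamma_k^2$. In cases (b) and (c), $N=o(v_N^2)$ and $\gamma_{k+1}\sim\gamma_k$. All the covariances are then asymptotic to $v_N^2$, so $(Q^G_{N,h}-Q^G_{N,0})/v_N\to0$ in $L^2$.

In cases (a) and (b), $\sum_{|k|<N+H}|\gamma_k|=o(v_N)$. In (b), this follows from Karamata's theorem, which gives $\sum_{k\le N}|\gamma_k|=O(N\gamma_N)$ and $N\gamma_N^2=o(\sum_{k\le N/2}\gamma_k^2)$. By Lemma 4.4(a), each $\langle u,Q_N^G\rangle/v_N$ has the form $\sum\mu_j(\xi_j^2-1)$ with $\max|\mu_j|\to0$, so it is asymptotically normal. The factor in (3.2) produces the term $-2\gamma_h\gamma_{h'}$ in (a), and tends to 1 otherwise.

In case (c), we use the theorem of Rosenblatt (1961) and Taqqu (1975). It states that for a centered stationary Gaussian sequence with covariances regularly varying with index $2d-1\in(-1/2,0)$, the standardized sums of squares converge to the Rosenblatt distribution. □
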